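\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{\bf On real regular automorphisms of maximal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if a real regular automorphism of $\C^k$ has maximal entropy on
$\R^k$, then all its periodic points and all its invariant measures are
hyperbolic, with optimal bounds on the exponents.
\end{abstract}

Keywords: real and complex dynamics, entropy, Lyapunov exponents, Green function.

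Classification: 37F80, 32H50, 37D25, 32U35.

\section*{Introduction}

A polynomial automorphism with real coefficients acts on $\R^k$ and on $\C^k$,
and its real entropy is at most its complex entropy. How much hyperbolicity is
forced when the two are equal? One cannot expect uniform hyperbolicity, because
equality persists on the boundary of the set of horseshoes.

For H\'enon maps of degree $d$ the answer is known. E.~Bedford, M.~Lyubich and
J.~Smillie showed that equality holds exactly when all bounded complex orbits
are real (see \cite[\S 10]{BLS}). E.~Bedford and J.~Smillie then proved that such
a map is quasi-hyperbolic, and that each of its points of period $n$ is a saddle
whose multipliers satisfy $|\lambda^u|>d^n$ and $|\lambda^s|<d^{-n}$ (see
\cite{BS1} and \cite[Theorem 1]{BS2}).

We take up the question in every dimension, for the regular automorphisms of
N.~Sibony (see \cite{S} or Section \ref{regular}). For such a map $f$, let
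$d_\pm$ be the degree of $f^{\pm1}$, let $s$ be the integer with
$d_+^s=d_-^{k-s}$, let $K$ be the set of points with bounded orbit, and let $\mu$
be the equilibrium measure. The complex entropy is $s\log d_+$. We call $f$
\emph{real} if its coefficients are real. We say that it has \emph{maximal real
entropy} if, in addition, its topological entropy on $K\cap\R^k$ is $s\log d_+$.

\begin{theorem}\label{main}
Let $f$ be a regular automorphism of $\C^k$ with maximal real entropy. Then
$K=\supp\mu\subset\R^k$, and the Lyapunov exponents $\chi_1\geq\dots\geq\chi_k$
of every ergodic invariant probability measure satisfy
$$\chi_s\geq\log d_+\qquad\text{and}\qquad\chi_{s+1}\leq-\log d_- .$$
\end{theorem}

\begin{corollary}\label{periodic}
For a real regular automorphism $f$, the following are equivalent:
\begin{enumerate}
\item $f$ has maximal real entropy;
\item for every $n\geq 1$, $f^n$ has exactly $d_+^{sn}$ distinct fixed points in
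$\R^k$;
\item all periodic points of $f$ are real.
\end{enumerate}
In this case every point of period $n$ is a saddle, with $s$ multipliers of
modulus at least $d_+^n$ and $k-s$ multipliers of modulus at most $d_-^{-n}$.
\end{corollary}

The same rates control all orbits, and not only those which are typical for
some measure. The next statement is a two-sided version of the exponential
shrinking of components studied in \cite{PRS} for rational maps.

\begin{theorem}\label{shrinking}
Let $f$ be as in Theorem \ref{main} and let $H\subset\C^k$ be compact. There is
$r>0$ such that for every $\eta>0$ there is a constant $C$ with the following
property. If $E\subset\C^k$ is connected, $m,n\geq0$, and
$$f^j(E)\subset H,\qquad \diam f^j(E)\leq r\qquad(-m\leq j\leq n),$$
then $\diam E\leq C e^{\eta(m+n)}\max(d_+^{-n},d_-^{-m})$.
\end{theorem}

We know of no earlier result of this kind for $k\geq3$. For a general regular
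automorphism, H.~de~Th\'elin's bounds $\chi_s\geq\frac12\log d_+$ and
$\chi_{s+1}\leq-\frac12\log d_-$ hold for $\mu$ (see \cite{dT1}), but other
invariant measures may have zero exponents or a different index. In Section
\ref{examples} we show, for every $k$ and $s$, that the constants in Theorem
\ref{main} are optimal and that $K$ need not be uniformly hyperbolic. When $k=2$,
it is also proved in \cite{BS2} that the bounds on the multipliers are strict,
that $K$ is a Cantor set, and that uniform hyperbolicity can fail only through a
tangency between invariant manifolds of periodic points. We do not extend these
three statements.

The reality of $K$ is obtained as in \cite{BLS}, using the uniqueness of the
measure of maximal entropy proved in \cite{dT2}. The rest needs a different
method. In \cite{BS1} the expansion comes from the fact that the Green function
is positive and harmonic on a half-plane of each unstable curve, and this has no
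counterpart on unstable manifolds of higher dimension. We use instead an upper
bound for the size of any holomorphic disc which remains bounded under many
iterations. A forbidden exponent would produce discs that violate this bound.

\section{Background}

Throughout, $\|\cdot\|$ is the maximum norm on $\C^k$, $\D$ is the unit disc, and
psh means plurisubharmonic. Lyapunov exponents are counted with their complex
multiplicity.

\subsection{Regular automorphisms of $\C^k$}\label{regular}

A non-affine polynomial automorphism $f$ of $\C^k$ is \emph{regular} if the
extensions of $f$ and $f^{-1}$ to $\mathbb P^k$ have disjoint indeterminacy sets.
We list the known facts that we use. Unless another reference is given, they are
in \cite{S}.

The degrees $d_\pm$ are at least $2$, and $d_+^s=d_-^{k-s}$ for an integer $s$
with $1\leq s\leq k-1$. The Green functions
$$G^\pm=\lim_{n\to\infty}d_\pm^{-n}\log^+\|f^{\pm n}\|$$
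are continuous, psh and non-negative, and
$$G^+\circ f=d_+G^+,\qquad G^-\circ f^{-1}=d_-G^-.$$
The set $K^+=\{G^+=0\}$ consists of the points with bounded forward orbit, and
$K^-=\{G^-=0\}$ of those with bounded backward orbit. We put $G=\max(G^+,G^-)$.
The function $G-\log^+\|z\|$ is bounded, and $K=\{G=0\}$ is compact. The
functional equations show that every invariant probability measure on $\C^k$ is
carried by $K$.

Let $T_\pm=dd^cG^\pm$. In $\C^k$, the currents $T_+^s$ and $T_-^{k-s}$ are
supported in $K^+$ and $K^-$ respectively. Hence $G^+T_+^s=0$ and
$G^-T_-^{k-s}=0$, which gives
\begin{equation}\label{vanish}
T_+^{s+1}=0,\qquad T_-^{k-s+1}=0 .
\end{equation}
The equilibrium measure is $\mu=T_+^s\wedge T_-^{k-s}$. It is an invariant
probability measure of entropy $s\log d_+$, and every other invariant probability
measure has smaller entropy (see \cite{dT2}).

The map $f^n$ has $d_+^{sn}$ fixed points in $\C^k$, counted with multiplicity.
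By a theorem of T.-C.~Dinh and N.~Sibony \cite{DS}, these points equidistribute
towards $\mu$ as $n\to\infty$.

\subsection{Some properties}

We first check that $G$ is the extremal function of $\supp\mu$. This is well
known, and we include the argument for convenience.

\begin{lemma}\label{domination}
Let $w$ be a psh function on $\C^k$ with $w\leq\log^+\|z\|+O(1)$. If $w\leq0$ on
$\supp\mu$, then $w\leq G$ on $\C^k$.
\end{lemma}

\begin{proof}
B\l ocki's formula for the maximum of two locally bounded psh functions (see
\cite{Bl}) gives
$$(dd^cG)^k=dd^cG\wedge\sum_{j=0}^{k-1}T_+^j\wedge T_-^{k-1-j}
-\sum_{j=1}^{k-1}T_+^j\wedge T_-^{k-j}.$$
By \eqref{vanish}, the last sum equals $\mu$, and only $j=s$ and $j=s-1$
contribute to the first one. The current $T_+^s\wedge T_-^{k-s-1}$ is supported in
$K^+$, where $G=G^-$, so its product with $dd^cG$ is $\mu$. The term $j=s-1$ gives
$\mu$ in the same way. Thus $(dd^cG)^k=\mu$.

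It follows that $w\leq G$ almost everywhere for $(dd^cG)^k$. As
$G-\log^+\|z\|$ is bounded, the domination principle of E.~Bedford and
B.~A.~Taylor (see \cite{BT2}) gives $w\leq G$ everywhere.
\end{proof}

\medskip
\emph{In the rest of this section we assume that $\supp\mu\subset\R^k$}, and we
choose $R>0$ with $\supp\mu\subset[-R,R]^k$. The next lemma is an instance of the
classical lower bound, of \L ojasiewicz--Siciak type, for the extremal function
of a real compact set (see for example \cite{BK}).

\begin{lemma}\label{LS}
We have $\|\im z\|\leq R\sinh G(z)$ for all $z\in\C^k$. Moreover $K=\supp\mu$.
\end{lemma}

\begin{proof}
For an interval $I$, let $g_I$ be the Green function of $\C\setminus I$ with pole
at infinity, extended by $0$ on $I$. Lemma \ref{domination} gives
$g_{[-R,R]}(z_i)\leq G(z)$ for each coordinate $z_i$. Write $z_i=R\cos\theta$ with
$\theta\in\C$. Then $g_{[-R,R]}(z_i)=|\im\theta|$, and therefore
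$$|\im z_i|\leq R\sinh|\im\theta|\leq R\sinh G(z).$$
In particular $K\subset\R^k$.

Now take $a\in\R^k\setminus\supp\mu$. The polynomial $P(z)=\sum_i(z_i-a_i)^2$ maps
$\supp\mu$ into a compact interval $I\subset(0,+\infty)$. Lemma \ref{domination},
applied to $\frac12g_I\circ P$, gives $G(a)\geq\frac12g_I(0)>0$. So $a\notin K$.
\end{proof}

The following lemma will determine the number of positive exponents.

\begin{lemma}\label{dimension}
Let $Y$ be a germ of complex submanifold at a point $x\in K$. If $Y\subset K^-$,
then $\dim Y\leq s$. If $Y\subset K^+$, then $\dim Y\leq k-s$.
\end{lemma}

\begin{proof}
The second assertion is the first one for $f^{-1}$. Suppose that $Y\subset K^-$
and $\dim Y>s$. Passing to a submanifold, we may assume that $\dim Y=s+1$.

We claim that $(dd^cG^+|_Y)^{s+1}=0$. Take local coordinates $(z',z'')$ in which
$Y=\{z''=0\}$, and a test function $\theta(z')$. The function
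$$\Theta(b)=\int\theta\,\big(dd^cG^+(\cdot,b)\big)^{s+1}$$
is continuous, since the Monge--Amp\`ere operator is continuous under uniform
convergence (see \cite{BT1}). For every test form $\Omega(z'')$ of top degree in
$z''$, we have
$$\int\Theta\,\Omega=\int\theta\,T_+^{s+1}\wedge\Omega .$$
Indeed, this identity is Fubini's theorem for a smooth psh function, and it
passes to uniform limits. By \eqref{vanish} we get $\Theta=0$, which proves the
claim.

Let $|\cdot|$ be the Euclidean norm and let $B=\{|z-x|<\rho\}$, with $\rho$ so
small that $Y\cap\overline B$ is a compact subset of a chart of $Y$. Put
$$w(z)=|\im z|^2-\tfrac12|\re(z-x)|^2+\tfrac14\rho^2 .$$
This function is the sum of $\frac14|z|^2$ and a pluriharmonic function, so it is
psh. It is negative on $\partial B\cap\R^k$. The compact set
$Y\cap\partial B\cap\{w\geq0\}$ is thus disjoint from $\R^k$, and hence from $K$.
Since it lies in $K^-$, the function $G^+$ is positive on it. Consequently
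$\varepsilon w\leq G^+$ on $Y\cap\partial B$ for some $\varepsilon>0$.

By the claim and the comparison principle (see \cite{BT1}), this inequality holds
on $Y\cap B$. At $x$ it reads $\varepsilon\rho^2/4\leq0$, a contradiction.
\end{proof}

We come to the estimate on which both theorems rest.

\begin{proposition}\label{small}
For every compact set $B\subset\C^k$ there is a constant $C_B$ with the following
property. If $\varphi:\D\to\C^k$ is holomorphic, $m,n\geq0$, and both
$f^n(\varphi(\D))$ and $f^{-m}(\varphi(\D))$ are contained in $B$, then
$$\|\varphi'(0)\|\leq C_B\max(d_+^{-n},d_-^{-m}).$$
\end{proposition}

\begin{proof}
Let $M=\max_BG$ and $\tau=\max(d_+^{-n},d_-^{-m})\leq1$. The functional equations
give $G^+\circ\varphi\leq Md_+^{-n}$ and $G^-\circ\varphi\leq Md_-^{-m}$. By Lemma
\ref{LS} and the convexity of $\sinh$ on $[0,+\infty)$,
$$\|\im\varphi\|\leq R\sinh(M\tau)\leq\tau R\sinh M\quad\text{on }\D.$$
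For $0<\rho<1$ we have
$$\varphi'(0)=\frac{i}{\pi\rho}\int_0^{2\pi}\im\varphi(\rho e^{it})\,e^{-it}\,dt .$$
So $C_B=2R\sinh M$ works.
\end{proof}

\section{Proof of the theorems}

Let $f$ have maximal real entropy. We begin by showing that $\mu$ is carried by
$\R^k$.

The restriction of $f$ to a small neighborhood of $K\cap\R^k$ in $\R^k$ extends to
a $C^\infty$ self-map of a large torus. For a $C^\infty$ self-map of a compact
manifold, the entropy is an upper semicontinuous function of the invariant
measure, by a theorem of S.~Newhouse \cite{Ne}. With the variational principle,
this gives an invariant probability measure on $K\cap\R^k$ of entropy
$s\log d_+$. By uniqueness it is $\mu$. All the results of the previous section
now apply, and Lemma \ref{LS} gives $K=\supp\mu\subset\R^k$.

To bound the exponents, we compare Proposition \ref{small} with the following
lower bound, which does not use reality.

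\begin{proposition}\label{large}
Let $\chi$ be a Lyapunov exponent of an ergodic invariant probability measure
$\nu$. For $\nu$-almost every $x$ and every $\varepsilon>0$ there is $c>0$ with the
following property. For all $m,n\geq1$ there is a holomorphic map
$\varphi:\D\to\C^k$ such that
$$\|f^j\circ\varphi-f^j(x)\|\leq1\quad\text{on }\D\qquad(-m\leq j\leq n)$$
and
$$\|\varphi'(0)\|\geq c\,e^{-4\varepsilon(m+n)}\min(e^{-\chi n},e^{\chi m}).$$
\end{proposition}

We postpone its proof to Section \ref{proofprop}.

\subsection{End of the proof of Theorem \ref{main} and of its corollary}

Let $\chi$ be an exponent of an ergodic measure $\nu$. For $t>0$, set
$$n=\lceil t/\log d_+\rceil,\qquad m=\lceil t/\log d_-\rceil .$$
Apply Proposition \ref{small} to the disc given by Proposition \ref{large}, with
$B$ the closed $1$-neighborhood of $K$. We obtain
$$c\,e^{-4\varepsilon(m+n)}\min(e^{-\chi n},e^{\chi m})\leq C_B\,e^{-t}.$$
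Take logarithms, divide by $t$, and let first $t\to\infty$ and then
$\varepsilon\to0$. This gives
$$\max\Big(\frac{\chi}{\log d_+},\ \frac{-\chi}{\log d_-}\Big)\geq1 .$$
So no exponent lies in the open interval $(-\log d_-,\log d_+)$.

Let $u$ be the number of positive exponents of $\nu$. The other $k-u$ are
negative. By Pesin's theorem (see \cite{BaP}), $\nu$-almost every $x$ has a local
unstable manifold and a local stable manifold. They are complex submanifolds, of
dimensions $u$ and $k-u$, because $f$ is holomorphic. The backward orbit of a
point of the first one is asymptotic to that of $x$, so this manifold lies in
$K^-$. Likewise the second one lies in $K^+$. Lemma \ref{dimension} gives
$u\leq s$ and $k-u\leq k-s$. Hence $u=s$, and Theorem \ref{main} is proved.

\medskip
We turn to Corollary \ref{periodic}. Assume (1). The exponents of the uniform
measure on a cycle of period $n$ are the numbers $\frac1n\log|\lambda|$, where
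$\lambda$ runs over the multipliers. So Theorem \ref{main} gives the stated bounds.
In particular every fixed point of $f^n$ has multiplicity one. There are thus
$d_+^{sn}$ distinct fixed points, and they lie in $K\subset\R^k$. This is (2).

If (2) holds, the real fixed points of $f^n$ account for all the fixed points,
which gives (3). If (3) holds, the equidistribution theorem shows that $\mu$ is
carried by $\R^k$. Since $\mu$ has entropy $s\log d_+$, we get (1).

\subsection{Proof of Proposition \ref{large}}\label{proofprop}

We use the Lyapunov--Perron method on a finite time interval. No gap between the
exponents is needed, since we allow a subexponential loss.

Let $x\in K$ be a regular point in the sense of Oseledets. Put $x_j=f^j(x)$ and
$A_j=Df(x_j)$. For each exponent $\lambda$, let $\pi_j^\lambda$ be the projection
onto the corresponding Oseledets space at $x_j$, parallel to the other ones. By
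Oseledets' theorem, including the subexponential decay of the angles (see
\cite{BaP}), there is $C_0$ such that
\begin{equation}\label{oseledets}
\|Df^{\,l-j}(x_j)\,\pi_j^\lambda\|\leq C_0\,e^{(l-j)\lambda+\varepsilon(|j|+|l|)}
\qquad(j,l\in\Z).
\end{equation}
Put $\pi_j^-=\sum_{\lambda\leq0}\pi_j^\lambda$,
$\pi_j^+=\sum_{\lambda>0}\pi_j^\lambda$ and $N=m+n$. Finite sequences of vectors
are given the maximum norm. The constants below do not depend on $m$ or $n$.

\medskip
{\bf The linear equation.} For $b=(b_j)_{-m<j\leq n}$ and $-m\leq l\leq n$, define
$$(Sb)_l=\sum_{-m<j\leq l}Df^{\,l-j}(x_j)\,\pi_j^-b_j
-\sum_{l<j\leq n}Df^{\,l-j}(x_j)\,\pi_j^+b_j .$$
Then $(Sb)_{l+1}-A_l(Sb)_l=b_{l+1}$ for $-m\leq l<n$. In both sums, only exponents
with $(l-j)\lambda\leq0$ occur. Hence \eqref{oseledets} gives
$$\|S\|\leq kC_0Ne^{2\varepsilon N}\leq\Lambda:=C_1e^{3\varepsilon N}$$
for some $C_1\geq1$.

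Let $v$ be a unit vector in the Oseledets space of $\chi$ at $x$, and put
$V=(Df^j(x)v)_{-m\leq j\leq n}$. Then $V_{j+1}=A_jV_j$, and
\begin{equation}\label{normV}
\|V\|\leq C_0e^{\varepsilon N}\max(e^{\chi n},e^{-\chi m}).
\end{equation}

\medskip
{\bf The nonlinear equation.} Write $f(x_j+z)=x_{j+1}+A_jz+Q_j(z)$. Since $K$ is
compact, there is $L\geq1$ such that
$$\|Q_j(z)\|\leq L\|z\|^2,\qquad\|DQ_j(z)\|\leq L\|z\|$$
for all $j$ and all $\|z\|\leq1$. For $y=(y_j)_{-m\leq j\leq n}$, define $Q(y)$ by
$Q(y)_{j+1}=Q_j(y_j)$. Put $\rho=1/(2L\Lambda)\leq1/2$. On the ball
$\{\|y\|\leq\rho\}$, the map $S\circ Q$ is bounded by $\rho/2$ and is
$\frac12$-Lipschitz. So for each $\zeta\in\D$, the equation
$$y=\frac{\rho\,\zeta}{2\|V\|}\,V+S(Q(y))$$
has a unique solution $y(\zeta)$ in this ball. It is holomorphic in $\zeta$, as
the uniform limit of the successive approximations. We have $y(0)=0$ and, since
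$DQ(0)=0$, also $y'(0)=\rho V/(2\|V\|)$.

The solution satisfies $y_{j+1}=A_jy_j+Q_j(y_j)$, which means that $(x_j+y_j)$ is
an orbit segment of $f$. Set $\varphi(\zeta)=x+y_0(\zeta)$. Then
$$\|f^j\circ\varphi-x_j\|\leq\rho\leq1,\qquad
\|\varphi'(0)\|=\frac{1}{4L\Lambda\|V\|}.$$
Together with \eqref{normV}, this proves the proposition. \qed

\subsection{Proof of Theorem \ref{shrinking}}

We cover $E$ by a small number of smooth charts, and then show with Proposition
\ref{small} that each chart is small. The covering is provided by the
reparametrization theorem of Y.~Yomdin and M.~Gromov (see \cite{Y}, \cite{Gr}, and
\cite{Bu} for this form). For the $C^\infty$ map $f$ of $\C^k=\R^{2k}$ it reads as
follows.

\medskip
{\bf Fact.} \emph{Let $H$ be compact, $\ell\geq2$ and $\eta>0$. There are $r>0$ and
$C_0\geq1$ with the following property. If $N\geq0$ and $f^j(x)\in H$ for
$0\leq j\leq N$, then the set}
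$$\{z:\ \|f^j(z)-f^j(x)\|\leq r\ \text{ for }0\leq j\leq N\}$$
\emph{is covered by the images of at most $C_0e^{\eta N}$ maps
$\sigma:[0,1]^{2k}\to\C^k$ of class $C^\ell$ such that}
$$\|f^j\circ\sigma-f^j(x)\|\leq1,\qquad\|f^j\circ\sigma\|_{C^\ell}\leq C_0
\qquad(0\leq j\leq N).$$

\medskip
Let $B$ be a closed ball containing the $3$-neighborhood of $H$, and let $L\geq2$
be a Lipschitz constant for $f$ and $f^{-1}$ on $B$. Given $\eta>0$, choose
$\ell\geq2$ with $L^{1/\ell}\leq e^\eta$, and let $r(\eta)$ and $C_0$ be given by
the Fact. Let $E$ satisfy the hypotheses of the theorem with $r=r(\eta)$, and put
$$N=m+n,\qquad\tau=\max(d_+^{-n},d_-^{-m}).$$
Apply the Fact at a point of $f^{-m}(E)$ and compose the resulting maps with
$f^m$. This covers $E$ by the images of at most $C_0e^{\eta N}$ maps $\sigma$ such
that, for $-m\leq j\leq n$, the map $f^j\circ\sigma$ takes its values in the
$1$-neighborhood of $H$ and has $C^\ell$ norm at most $C_0$. The constants below
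do not depend on $E$, $\sigma$, $m$ or $n$.

\medskip
{\bf The size of a chart.} Fix an interior point $a$ of the cube and a coordinate
vector $e$ of $\R^{2k}$. Let $P_j$ be the Taylor polynomial of degree $\ell-1$ at
$t=0$ of the curve $t\mapsto f^j(\sigma(a+te))$. We regard it as a polynomial in a
complex variable $\zeta$. For $|\zeta|\leq\rho_0:=1/(2C_0)$ we have
$\|P_j(\zeta)-P_j(0)\|\leq1$. So $P_j(\zeta)$ lies in the $2$-neighborhood of $H$.

Suppose that $j$ and $j\pm1$ both lie in $[-m,n]$. The holomorphic map
$f^{\pm1}\circ P_j-P_{j\pm1}$ is $O(|t|^\ell)$ on the real axis, so it vanishes to
order $\ell$ at $0$. It is also uniformly bounded for $|\zeta|\leq\rho_0$. The
Schwarz lemma gives
$$\|f^{\pm1}(P_j(\zeta))-P_{j\pm1}(\zeta)\|\leq C_1|\zeta|^\ell
\qquad(|\zeta|\leq\rho_0).$$
Put $\rho=\min\big(\rho_0,(C_1L^N)^{-1/\ell}\big)$. For $|\zeta|\leq\rho$,
induction on $|j|$ shows that
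$$\|f^j(P_0(\zeta))-P_j(\zeta)\|\leq C_1|\zeta|^\ell(L^{|j|}-1)\leq1
\qquad(-m\leq j\leq n).$$
At each step this inequality keeps both points in $B$, so that the Lipschitz bound
can be used at the next step.

Thus Proposition \ref{small} applies to the disc $\zeta\mapsto P_0(\rho\zeta)$,
and we get
$$\|\partial_e\sigma(a)\|=\|P_0'(0)\|\leq C_B\,\tau/\rho\leq C_2e^{\eta N}\tau .$$
The image of $\sigma$ therefore has diameter at most $2kC_2e^{\eta N}\tau$. When a
connected set is covered by finitely many compact sets, its diameter is at most
the sum of their diameters. Hence
\begin{equation}\label{diam}
\diam E\leq C(\eta)\,e^{2\eta(m+n)}\max(d_+^{-n},d_-^{-m}).
\end{equation}

\medskip
{\bf A radius independent of $\eta$.} Fix $\eta_0>0$ with $4\eta_0<\log2$ and put
$r=r(\eta_0)$. Given $\eta>0$, choose an integer $q$ with
$C(\eta_0)e^{4\eta_0q}2^{-q}\leq r(\eta)$. Let $E$ satisfy the hypotheses of the
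theorem with this $r$.

If $\min(m,n)<q$, then $\tau$ is bounded below in terms of $q$, and the bound
$\diam E\leq r$ is enough. Otherwise, apply \eqref{diam} to $f^j(E)$, with
$\eta_0$ and the time interval $[-q,q]$. This gives $\diam f^j(E)\leq r(\eta)$ for
$-m+q\leq j\leq n-q$. We can now apply \eqref{diam} to $E$, with $\eta$ and the
time interval $[-m+q,n-q]$. Since $\eta$ is arbitrary, the theorem follows. \qed

\section{Examples}\label{examples}

Fix $1\leq s\leq k-1$ and real numbers $a\neq0$ and $c$. Consider the shift-like
automorphism of E.~Bedford and V.~Pambuccian (see \cite{BP})
$$g(z_1,\dots,z_k)=(z_2,\dots,z_k,\ z_{k-s+1}^2-c+az_1),$$
and put $f=g^{s(k-s)}$. The terms of top degree of $f$ are the $2^{k-s}$-th powers
of $z_{k-s+1},\dots,z_k$. Those of $f^{-1}$ are non-zero multiples of the $2^s$-th
powers of $z_1,\dots,z_{k-s}$. So $f$ is regular, with $d_+=2^{k-s}$ and
$d_-=2^s$.

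The points of $K$ correspond to the bounded sequences $(x_j)_{j\in\Z}$ satisfying
$$x_j^2=c+x_{j+s}-ax_{j+s-k}.$$
With $b=1+|a|$, the number $M=\sup_j|x_j|$ satisfies $M^2\leq|c|+bM$.

\medskip
{\bf Maps of maximal real entropy.} As for the horseshoes of \cite{DN}, these
appear for large $c$. Suppose that $c>2b^2$. Then $M<c/b$. For a sequence of signs
$(\epsilon_j)$, define
$$\Phi(x)_j=\epsilon_j\sqrt{c+x_{j+s}-ax_{j+s-k}}$$
on the open ball of radius $c/b$ in $\ell^\infty(\Z,\C)$, with the principal square
root. The map $\Phi$ is holomorphic, and its image lies in the ball of radius
$\sqrt{2c}<c/b$. By the Earle--Hamilton theorem \cite{EH}, it has a unique fixed
point. This point is real, because $\Phi$ commutes with complex conjugation. Every
bounded orbit is such a fixed point for some choice of signs. Hence
$K\subset\R^k$, and $f$ has maximal real entropy by Corollary \ref{periodic}.

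\medskip
{\bf Optimality of the bounds.} Let $a\to0$ and $c\to2$, with $c>2b^2$. The map $g$
has a fixed point $(x,\dots,x)$ with $x^2-(1-a)x-c=0$ and $x\to-1$. Its multipliers
are the roots of $\lambda^k=2x\lambda^{k-s}+a$. Exactly $s$ of them tend to roots
of $\lambda^s=-2$, and the others tend to $0$. So the $s$ positive exponents of
$f$ at this point tend to $(k-s)\log2=\log d_+$. Exchanging $s$ with $k-s$ and $f$
with $f^{-1}$ shows that the bound $-\log d_-$ is optimal too.

\medskip
{\bf Failure of uniform hyperbolicity.} Fix $a$. A non-real periodic point is an
isolated solution of a holomorphic equation, so it persists when $c$ varies. By
Corollary \ref{periodic}, the set of $c$ for which $f$ has maximal real entropy is
therefore closed. It contains no $c$ with $4c<-(1-a)^2$, since the fixed points of
$g$ are then non-real. Let $[c_0,+\infty)$ be its unbounded component.

Suppose that the set $K=K_{c_0}$ is uniformly hyperbolic. By the bound on $M$, the
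set $K_c$ lies in an arbitrarily small neighborhood of $K_{c_0}\subset\R^k$ when
$c$ is close to $c_0$. It is then hyperbolic, with an expansivity constant
independent of $c$. For $z\in K_c$, the orbits of $z$ and $\bar z$ remain close for
all time, so $z=\bar z$. Thus $f$ has maximal real entropy for all $c$ near $c_0$,
which contradicts the definition of $c_0$.

So for $c=c_0$ the map $f$ satisfies Theorems \ref{main} and \ref{shrinking}, and
is not uniformly hyperbolic on $K$.

\begin{thebibliography}{BLS}

\bibitem[BaP]{BaP} L. Barreira and Ya. Pesin, \emph{Nonuniform hyperbolicity},
Cambridge University Press, 2007.

\bibitem[BLS]{BLS} E. Bedford, M. Lyubich and J. Smillie, \emph{Polynomial
diffeomorphisms of $\C^2$. IV: The measure of maximal entropy and laminar
currents}, Invent. Math. 112 (1993), 77--125.

\bibitem[BP]{BP} E. Bedford and V. Pambuccian, \emph{Dynamics of shift-like
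polynomial diffeomorphisms of $\C^N$}, Conform. Geom. Dyn. 2 (1998), 45--55.

\bibitem[BS1]{BS1} E. Bedford and J. Smillie, \emph{Polynomial diffeomorphisms of
$\C^2$. VIII: Quasi-expansion}, Amer. J. Math. 124 (2002), 221--271.

\bibitem[BS2]{BS2} E. Bedford and J. Smillie, \emph{Real polynomial diffeomorphisms
with maximal entropy: Tangencies}, Ann. of Math. 160 (2004), 1--26.

\bibitem[BT1]{BT1} E. Bedford and B. A. Taylor, \emph{A new capacity for
plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem[BT2]{BT2} E. Bedford and B. A. Taylor, \emph{Plurisubharmonic functions
with logarithmic singularities}, Ann. Inst. Fourier 38 (1988), 133--171.

\bibitem[BK]{BK} L. Bia\l as-Cie\.z and M. Kosek, \emph{Iterated function systems
and \L ojasiewicz--Siciak condition of Green's function}, Potential Anal. 34
(2011), 207--221.

\bibitem[Bl]{Bl} Z. B\l ocki, \emph{Equilibrium measure of a product subset of
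$\C^n$}, Proc. Amer. Math. Soc. 128 (2000), 3595--3599.

\bibitem[Bu]{Bu} J. Buzzi, \emph{Intrinsic ergodicity of smooth interval maps},
Israel J. Math. 100 (1997), 125--161.

\bibitem[dT1]{dT1} H. de Th\'elin, \emph{Sur les exposants de Lyapounov des
applications m\'eromorphes}, Invent. Math. 172 (2008), 89--116.

\bibitem[dT2]{dT2} H. de Th\'elin, \emph{Sur les automorphismes r\'eguliers de
$\C^k$}, Publ. Mat. 54 (2010), 243--262.

\bibitem[DN]{DN} R. Devaney and Z. Nitecki, \emph{Shift automorphisms in the
H\'enon mapping}, Comm. Math. Phys. 67 (1979), 137--146.

\bibitem[DS]{DS} T.-C. Dinh and N. Sibony, \emph{Equidistribution of saddle
periodic points for H\'enon-type automorphisms of $\C^k$}, Math. Ann. 366 (2016),
1207--1251.

\bibitem[EH]{EH} C. J. Earle and R. S. Hamilton, \emph{A fixed point theorem for
holomorphic mappings}, Proc. Sympos. Pure Math. 16 (1970), 61--65.

\bibitem[Gr]{Gr} M. Gromov, \emph{Entropy, homology and semialgebraic geometry},
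Ast\'erisque 145--146 (1987), 225--240.

\bibitem[Ne]{Ne} S. Newhouse, \emph{Continuity properties of entropy}, Ann. of
Math. 129 (1989), 215--235.

\bibitem[PRS]{PRS} F. Przytycki, J. Rivera-Letelier and S. Smirnov,
\emph{Equivalence and topological invariance of conditions for non-uniform
hyperbolicity in the iteration of rational maps}, Invent. Math. 151 (2003), 29--63.

\bibitem[S]{S} N. Sibony, \emph{Dynamique des applications rationnelles de
$\mathbb P^k$}, Panor. Synth\`eses 8 (1999), 97--185.

\bibitem[Y]{Y} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57
(1987), 285--300.

\end{thebibliography}

\end{document}
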